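# Nested Recurrence Relations With Slow Solutions: Undecidability and Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of positive integers is *slow* if it is unbounded and all its successive differences are 0 or 1. Much of the work on nested (or meta-Fibonacci) recurrence relations is a search for those that have slow solutions. We prove that no algorithm decides, from the parameters, whether
$$R(n)=R\Big(n-s-\sum_{j=1}^pR(n-a_j)\Big)+R\Big(n-t-\sum_{j=1}^pR(n-b_j)\Big)$$
has a slow solution for some choice of initial conditions. In fact this problem is $\Sigma^0_2$-complete. We also construct a single recursion of this form for which it is undecidable whether given initial conditions generate a slow solution. Another has slow solutions, but none whose frequency sequence is automatic, regular or morphic. All three results follow from a construction that forces every slow solution of a recursion to iterate a prescribed finite transducer.

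## 1. Introduction

The subject of this paper is the family of nested recursions
$$R(n)=\sum_{i=1}^kR\Big(n-s_i-\sum_{j=1}^pR(n-a_{ij})\Big),\tag{1.1}$$
with integer parameters $s_i\ge0$ and $a_{ij}\ge1$. Following Erickson, Isgur, Jackson, Ruskey and Tanny [7], we call $k$ the *arity* and $p$ the *order*. As in [7], our concern is with arity 2:
$$R(n)=R\Big(n-s-\sum_{j=1}^pR(n-a_j)\Big)+R\Big(n-t-\sum_{j=1}^pR(n-b_j)\Big).\tag{1.2}$$
A *solution* is a sequence of positive integers that begins with initial conditions $R(1),\dots,R(c)$ and satisfies the recursion, with all arguments positive, for every $n>c$. A slow solution is described by its *frequency sequence* $\phi_R(v)=\#\{n:R(n)=v\}$.

Two questions run through the literature: which recursions have slow solutions, and what do these solutions look like? Jackson and Ruskey [13] interpreted slow solutions as leaf counts in labelled trees. Isgur, Reiss and Tanny [12] searched a class of order 1 recursions by computer and solved the two families that emerged. In [7] the tree method was extended to every order, and the recursions (1.2) solved by $\lceil n/2p\rceil$ were classified completely. Further families appear in [8, 9, 10]. The frequency sequences in [7, 9, 13] have simple formulas involving $k$-adic valuations. The slow Hofstadter–Huber sequence $V$ is more intricate [3], but Allouche and Shallit [2] proved that its frequency sequence is 2-automatic, and asked which of its relatives share this property.

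We show that the first question has no algorithmic answer, already for (1.2). The recursions that have a slow solution cannot be effectively listed, and neither can those that have none (Theorem 2.1). Slowness from given initial conditions is undecidable for one fixed recursion (Theorem 2.2). As for the second question, a recursion can have slow solutions although none of them has an automatic, regular or morphic frequency sequence (Theorem 2.3).

The closest earlier result is that of Celaya and Ruskey [5]. They built a nested recurrence for which it is undecidable whether given initial conditions generate a solution, and we borrow their idea of using the history of the sequence as a queue. Their recurrence is not of the form (1.1), its solutions are not monotone, and its program is a lookup table stored in the initial conditions. Here the program must be stored in the parameters, and we must rule out slow solutions from *all* initial conditions. The distinction resembles that between tiling from a prescribed seed and Berger's domino problem [4]. Nonautomaticity has also been studied for a parity-perturbed Hofstadter recursion [14], whose solution is not slow.

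Our recursions are perturbations of the ones in [7] that are solved by $\lceil n/2p\rceil$. In a slow solution, jump number $u$ will cause jumps $2u$ and $2u+1$, one through each summand. Information is carried by the displacements of the jumps from an arithmetic progression. The main difficulty is that a displacement is inherited by all descendants of a jump, so errors tend to accumulate between neighbouring branches of this binary tree. We prevent this with a clock of period 8 that the solution is forced to keep.

In Section 2 we state the main results and derive them from a Simulation Theorem, whose proof takes four steps. Section 3 arranges the iteration of a transducer along a binary tree. Section 4 adds the clock and converts the iteration into a numerical rule. Section 5 implements that rule by two threshold inequalities, and Section 6 realizes these inequalities as the two summands of (1.2). Section 7 lists some open problems.

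## 2. Undecidability and Universality

We first state the main results. Recall that $\Sigma^0_2$ is the class of sets defined by a condition $\exists m\,\forall n\,P$ with $P$ decidable.

**Theorem 2.1.** *The set of recursions (1.2) that have a slow solution is $\Sigma^0_2$-complete. In particular, neither this set nor its complement is recursively enumerable.*

**Theorem 2.2.** *There is a recursion (1.2) for which it is undecidable whether given initial conditions generate a slow solution.*

**Theorem 2.3.** *There is a recursion (1.2) that has slow solutions, each of which has a bounded frequency sequence that is not morphic. Hence none of these frequency sequences is $k$-automatic or $k$-regular for any $k\ge2$.*

By a *transducer* $T$ we mean a deterministic finite automaton over an alphabet $\Gamma$, with a partial transition function, that writes at most two letters of $\Gamma$ on each transition. If $T$ can read the word $w$ from its start state and ends in an accepting state, then $T(w)$ is the word written. Otherwise $T(w)$ is undefined. We call $w$ *immortal* if all the iterates $T^j(w)$ are defined.

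Let $\#$ be a new letter and let $\varepsilon$ be the empty word. Given a map $\mu:\mathbb Z\to\Gamma\cup\{\#,\varepsilon\}$, the *trace from $n_0$* of a slow sequence $R$ is the concatenation of the words $\mu(\phi_R(16n+7))$ for $n\ge n_0$.

**Theorem 2.4.** (Simulation Theorem) *From a transducer $T$ one can compute a recursion (1.2) and a computable map $\mu$ with the following properties.*

*(a) If $w$ is immortal, then some slow solution has trace $\#w\#T(w)\#T^2(w)\#\cdots$ from some index.*

*(b) Every slow solution has a bounded frequency sequence. From an index $n_0$ computable from the initial conditions, its trace is $w_0\#w_1\#w_2\#\cdots$ with $w_j\in\Gamma^*$, and there is an $m\ge1$ such that $w_{j+m}=T(w_j)$ for all $j\ge1$.*

*Thus the recursion has a slow solution if and only if $T$ has an immortal word.*

We now deduce Theorems 2.1–2.3 from this.

*Proof of Theorem 2.1.* A nondecreasing solution is automatically unbounded, since an eventual constant value $r>0$ would satisfy $r=2r$. So a slow solution exists if and only if there are initial conditions such that every term is defined and every difference is 0 or 1. This is a $\Sigma^0_2$ condition.

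For hardness we use the standard fact that the set of Turing machines that fail to halt on some input is $\Sigma^0_2$-complete [15]. Let $\mathcal M$ be a machine with a one-way infinite tape. We define $T$ only on words that consist of three-track letters followed by an end symbol. The first track holds an input padded with blanks, the second a configuration of $\mathcal M$, and the third a single mark.

If the mark is not on the first letter, $T$ advances the configuration by one step and moves the mark one place left. It is undefined if $\mathcal M$ halts or its head leaves the word. If the mark is on the first letter, $T$ adds a blank letter before the end symbol and moves the mark there. It also resets the second track to the initial configuration for the input on the first track. A transducer can do the former with a delay of one letter and the latter with no delay.

Under iteration, an immortal word is reset infinitely often, and between resets $\mathcal M$ runs on one fixed input for more and more steps. So $\mathcal M$ does not halt on that input. Conversely, if $\mathcal M$ does not halt on an input, then a word with that input and with the mark on the first letter is immortal. Indeed, the head cannot leave the word before the mark returns. Now apply Theorem 2.4. ∎

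*Proof of Theorem 2.2.* Use the same $T$, with a machine whose halting set is undecidable. The set of immortal words is then not recursively enumerable. By Theorem 2.4, $w$ is immortal if and only if, for some $j$, the word $\#T^j(w)\#$ occurs in the trace from $n_0$ of some slow solution. If we could recognize the initial conditions that generate slow solutions, this condition would be recursively enumerable. ∎

*Proof of Theorem 2.3.* Let $T$ add 1 to a binary numeral, written with its least significant digit first and followed by an end symbol. Every such word is immortal, so slow solutions exist. By Theorem 2.4(b), the trace of any slow solution contains every binary word as a factor.

The trace is the image of $\phi_R$ under a finite-state transduction. An infinite transduced image of a morphic sequence is morphic ([6]; [1, §7.9]), and a morphic sequence has $O(n^2)$ factors of length $n$ [1, §10.4]. Therefore $\phi_R$ is not morphic. Finally, automatic sequences are morphic, and a $k$-regular sequence with finitely many values is $k$-automatic [1]. ∎

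These results also limit what a computer search can establish.

**Corollary 2.1.** *Among the recursions (1.2) that have a slow solution, the least number of initial conditions needed to generate one is not bounded by any computable function of the parameters.*

*Proof.* With $c$ initial conditions, positivity of the arguments at $n=c+1$ forces a slow solution to have $R(1)\le c$. So there are finitely many candidates for each $c$. A computable bound on $c$ would make the nonexistence of a slow solution recursively enumerable. ∎

The proof of Theorem 2.4 consists of four lemmas. In each, part (a) constructs an object and part (b) analyzes an arbitrary one. In the parts (b), every threshold implicit in the word "large" is computable from the preceding threshold, and ultimately from the initial conditions.

## 3. Iterating a Transducer on a Binary Tree

Let $\Psi$ be a partial map from $\{1,\dots,A\}\times\{0,\dots,A\}$ to $\{1,\dots,A\}$. For a sequence $\gamma$ in $\{1,\dots,A\}$, put $\gamma_n^*=\gamma_{(n-1)/2}$ when $n$ is odd and $\gamma_n^*=0$ when $n$ is even. We call $\gamma$ a *$\Psi$-sequence* if
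$$\gamma_n=\Psi(\gamma_{n-1},\gamma^*_n)\quad\text{for all large }n.\tag{3.1}$$

**Lemma 3.1.** *From $T$ one can compute $A$, $\Psi$ and a map $\mu_0:\{1,\dots,A\}\to\Gamma\cup\{\#,\varepsilon\}$ with the following properties, where the trace of $\gamma$ from $n_0$ means $\mu_0(\gamma_{n_0})\mu_0(\gamma_{n_0+1})\cdots$.*

*(a) If $w$ is immortal, some $\Psi$-sequence has trace $\#w\#T(w)\#\cdots$ from some index.*

*(b) If (3.1) holds for $n\ge n_0$, the trace from $n_0$ has the form stated in Theorem 2.4(b).*

*Proof.* Extend $T$ so that in an accepting state it can read $\#$, write $\#$ and return to its start state. Let $1,\dots,A$ number the quadruples $(c,z,\alpha,\beta)$. Here $c\in\mathbb Z/2$ is a *colour*, $z$ is a state, $\alpha\in\Gamma\cup\{\#,\varepsilon\}$ and $\beta\in\Gamma\cup\{\varepsilon\}$. The map $\mu_0$ returns $\alpha$.

Put $\Psi((c,z,\alpha,\beta),0)=(c,z,\beta,\varepsilon)$. If the second argument is $(c^*,z^*,\alpha^*,\beta^*)$, let $T$ read $\alpha^*$ in state $z$, where reading $\varepsilon$ does nothing. Suppose it reaches $z'$ and writes $\alpha'\beta'$, padded on the right with $\varepsilon$. Put $c'=c+1$ if $\alpha^*=\#$, and $c'=c$ otherwise. The value of $\Psi$ is $(c',z',\alpha',\beta')$, provided that the transition exists and $c'\ne c^*$. Otherwise it is undefined.

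Thus terms $2U+1$ and $2U+2$ carry the word written on reading the letter of term $U$. The state is passed from each term to the next, and the colour changes exactly at the terms carrying $\#$.

(a) Let $U=|w|+1$. Give the terms up to $2U$ colour 0, an accepting state and $\beta=\varepsilon$, and let terms $U,\dots,2U$ spell $\#w$. Generate the later terms by (3.1). When $T$ reads $\#w\#T(w)\#\cdots$ from an accepting state, it writes $\#T(w)\#T^2(w)\#\cdots$. By induction, the trace produced from $U$ is always a prefix of the former word, so every required transition exists.

The colours of terms $V$ and $2V+1$ differ for $V=U$. They change together as $V$ increases, so they always differ. Each $\#$ produces another, so the trace is infinite.

(b) For $U\ge n_0$, the colours of terms $U$ and $2U+1$ differ, so some term in $(U,2U+1]$ carries $\#$. If it is term $2U+1$, then term $U$ carries $\#$ too. Hence there are infinitely many letters $\#$, and the number $m$ of them in $[n_0,2n_0]$ is positive. On reading the trace from $n_0$, starting in a suitable state, $T$ writes the trace from $2n_0+1$. The $j$th $\#$ therefore produces the $(j+m)$th, and $w_{j+m}=T(w_j)$. ∎

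## 4. A Self-Sustaining Clock

We next replace $\Psi$ by a numerical rule with enough monotonicity to be implemented in Section 5. Fix
$$H=\{1,2,3,4,5,6,8,13,14\}.$$
The *window* at $u$ of an integer sequence $d$ is the vector $\omega(u)\in\mathbb Z^H$ given by
$$\omega_h(u)=d_{2u}+d_{2u-1}+\dots+d_{2u-h+1}.$$

A *rule* consists of the following data:

- positive integer weights $\ell_h$ for $h\in H$, with $\ell_8=1$;
- finite sets $\mathcal B,\mathcal Y\subset\mathbb Z$ and an integer $B^*$;
- maps $\kappa:\mathcal B\to\mathbb Z_{\ge0}$ and $F:\mathcal B\times\mathcal Y\to\mathbb Z$;
- a pair $(B^\circ,Y^\circ)\in\mathcal B\times\mathcal Y$ with $F(B^\circ,Y^\circ)=0$.

We require two properties.

**(R1)** $F(B,Y)$ is a nondecreasing function of the pair $(\kappa(B),Y)$, ordered lexicographically.

**(R2)** $F(B,Y)=\max F$ whenever $B\le B^*$.

Write $\ell=\sum_h\ell_h$ and $\langle\omega\rangle=\sum_h\ell_h\omega_h$, and put $B_u=d_{2u}$ and $Y_u=\langle\omega(u)\rangle$. We call $d$ a *run* of the rule if for all large $u$
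$$d_{2u-1}+d_{2u}=d_u,\tag{4.1}$$
$$(B_u,Y_u)\in\mathcal B\times\mathcal Y\quad\text{and}\quad d_{2u+1}=F(B_u,Y_u).\tag{4.2}$$
A run is *standard* if (4.1) holds for all $u\ge1$ and, for all large multiples $u$ of 64,
$$B_u\le B^*\quad\text{and}\quad(B_{u-1},Y_{u-1})=(B^\circ,Y^\circ).\tag{4.3}$$
Condition (4.3) is what will stop errors from accumulating.

**Lemma 4.1.** *From $\Psi$ one can compute a rule and an integer $M>0$ with the following properties.*

*(a) For every $\Psi$-sequence $\gamma$ there is a standard run with $d_{16n+7}=6M^2+M\gamma_n$ for all $n$.*

*(b) For every run there is a $\Psi$-sequence $\gamma$ such that this equality holds for all large $n$.*

*Proof.* Write $e_u=d_{2u+1}$. Every sequence $(e_u)_{u\ge0}$ determines a unique sequence $d=\hat e$ that satisfies (4.1) for all $u\ge1$, namely
$$\hat e_{2^jv}=e_{(v-1)/2}-\sum_{i=0}^{j-1}e_{2^iv-1}\qquad(v\text{ odd}).\tag{4.4}$$
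If $e$ vanishes on the class 7 modulo 8, this gives $|\hat e_v|\le4\sup|e|$ for all $v$. Also, (4.1) implies
$$B_{2U+1}=e_U-e_{2U},\qquad B_{2U}=B_U-e_{2U-1}.\tag{4.5}$$

*The clock.* Let $f$ be the sequence of period 8 shown in Table 1. The last column lists the possible values of $B_u$ when $d=\hat f$. The first formula in (4.5) gives the odd rows. The second then gives rows 2 and 6, then row 4, and finally row 0 by induction, since $f(7)=0$.

**Table 1.** The clock.

| $u\bmod 8$ | $f(u)$ | possible values of $B_u$ |
|---|---|---|
| 0 | 10 | $-14,-15,-17,-19,-25$ |
| 1 | 9 | $0$ |
| 2 | 8 | $-9,-11$ |
| 3 | 6 | $1$ |
| 4 | 10 | $-14,-15,-17,-19,-25$ |
| 5 | 9 | $0,-2$ |
| 6 | 10 | $-8,-13,-19$ |
| 7 | 0 | $-4,-10$ |

Each entry $a$ of the last column determines the value of $f$ in its row, which we denote by $\bar f(a)$. All entries $a\le-13$ have $\bar f(a)=10$. Moreover, the eight triples of consecutive values of $f$ are distinct.

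*The rule.* Let $J=14(25+4A)$. Take the $\ell_h$ to be distinct powers of $2J+1$ with $\ell_8=1$, so that $\omega\mapsto\langle\omega\rangle$ is injective on the integer box $[-J,J]^H$. For $|a|,|b|\le J\ell$ put
$$\operatorname{code}(a,b)=(2J\ell+1)a+b.$$
This is strictly increasing in the lexicographic order. Let $C$ be its maximum, and put $M=1000C\ell$.

Write $[a,b,c]=M^2a+Mb+c$, and call $a,b,c$ the *clock*, *data* and *code digits*. All digits below have absolute value less than $M/10$. They are therefore unique, the order is lexicographic, and (4.1) can be read digit by digit.

Let $\Omega_j$ be the set of $\omega\in[-J,J]^H$ such that $\omega_1$ appears in the last column of row $j$ of Table 1 and
$$\omega_{2i}-\omega_{2i-1}=f(j-i)\qquad(i=1,2,3).$$
Let $\mathcal Y$ consist of the numbers $[\langle\omega\rangle,b,c]$ with $\omega\in\bigcup_j\Omega_j$, $|b|\le J\ell$ and $|c|\le56C\ell$.

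The set $\mathcal B$ consists of numbers $B=[a,b,c]$ with $a$ in the last column of Table 1, $|b|\le4A$ and $|c|\le4C$.

- If $a\ne1$, we include all such $B$ and set $\kappa(B)=[\bar f(a),0,0]$.
- If $a=1$, we include $B$ only when $-c=\operatorname{code}(a',\langle\omega\rangle)$ for some $a'$ and some $\omega\in[-J,J]^H$ such that $\gamma=\Psi(\omega_{14}-\omega_{13},\,\omega_8-\omega_6)$ is defined. This $\omega$ is unique, and we set $\kappa(B)=[6,\gamma,0]$.

For $Y=[a',b',c']\in\mathcal Y$ define
$$F(B,Y)=\begin{cases}[8,0,\operatorname{code}(a',b')]&\text{if }\kappa(B)=[8,0,0],\\ \kappa(B)&\text{otherwise.}\end{cases}$$
Then (R1) holds, and (R2) holds with $B^*=-13M^2$. The pair $(B^\circ,Y^\circ)$ is specified in the proof of (a).

Both parts of the lemma use the following observation. Suppose that (4.1) holds, that the data digit of $e_u$ is $\gamma_n$ for $u=8n+3$ and 0 otherwise, and that the code digit of $e_u$ vanishes unless $u\equiv2\pmod8$. At $u=8n+2$ we have
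$$\omega_{14}-\omega_{13}=e_{8n-5},\qquad\omega_8-\omega_6=d_{8n-1}=e_{4n-1}.\tag{4.6}$$
The data digits of these two numbers are $\gamma_{n-1}$ and $\gamma_n^*$. Furthermore, $B_{8n+3}=e_{4n+1}-e_{8n+2}$, so its code digit is minus that of $e_{8n+2}$. Thus position $8n+2$ encodes the pair $(\gamma_{n-1},\gamma^*_n)$, and position $8n+3$ decodes it and applies $\Psi$.

(a) Put $e'_{8n+3}=\gamma_n$, and $e'_u=0$ elsewhere. For $u\equiv2\pmod8$ with $u\ge10$, let $e''_u=\operatorname{code}(\langle\omega\rangle,\langle\omega'\rangle)$, where $\omega$ and $\omega'$ are the windows of $\hat f$ and $\widehat{e'}$ at $u$. Put $e''_u=0$ elsewhere. Let $e=[f,e',e'']$ and $d=\hat e$.

The three digits of $d_v$ are bounded by $25$, $4A$ and $4C$, and the window of $\hat f$ at $u$ lies in $\Omega_{u\bmod8}$. Table 1 and the observation above now show that $d$ is a run.

If $64\mid u$, the clock digit of $B_u$ is at most $-14$, so $B_u\le B^*$. Next let $u\equiv-1\pmod{64}$. In $\omega_h(u)$ we may replace $d_{2u-6}+d_{2u-7}$ by $d_{u-3}$, and $d_{2u-8}+d_{2u-9}$ by $d_{u-4}$. Neither pair is ever split, because $7,9\notin H$. Only terms $d_v$ with
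$$v\equiv-2,\dots,-7\quad\text{or}\quad v\equiv-12,\dots,-15\pmod{64}$$
remain. By (4.4), each is a combination of terms $e_i$ whose classes modulo 8 are determined by $v\bmod64$ and lie among $-1,-2,-3,-4,-7,-8$. On these classes $e_i=M^2f(i)$. Hence $(B_u,Y_u)$ is one computable pair, independent of $u$ and $\gamma$. We take it as $(B^\circ,Y^\circ)$. Its value under $F$ is $M^2f(7)=0$, and the run is standard.

(b) For large $v$, the term $d_v$ is an element of $\mathcal B$ or a value of $F$. Its digits are therefore bounded by $25$, $4A$ and $4C$. Since $Y_u\in\mathcal Y$, the window of the clock digits at $u$ lies in some $\Omega_{j(u)}$. The clock digits of $e_{u-3},\dots,e_u$ are then $f(j(u)-3),\dots,f(j(u))$. Triples of values of $f$ are distinct, so $j(u+1)\equiv j(u)+1$. Thus $j(u)\equiv u+\rho\pmod8$ for a constant $\rho$.

By (4.5), the clock digit of $B_{2U+1}$ is $f(U+\rho)-f(2U+\rho)$. If $\rho$ were odd, we could choose a large $U$ with $2U+\rho\equiv7\pmod8$. This digit would then be nonnegative, contrary to row 0 of Table 1. So $\rho$ is even. Choose a large $U\equiv1-\rho/2\pmod4$, so that $2U+\rho\equiv2\pmod8$. Row 3 gives $f(U+\rho)=9$, whence $U+\rho\equiv1\pmod4$ and $\rho\equiv0\pmod8$.

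Consequently $e_{8n+3}=[6,\gamma_n,0]$ for large $n$, with $1\le\gamma_n\le A$, and the hypotheses of the observation hold. It shows that $\gamma$ satisfies (3.1). ∎

## 5. Threshold Gates

We now describe the operation that one summand of (1.2) will perform. A *pair of gates* is a family of bounded nondecreasing functions $g_{i,h}:\mathbb Z\to\mathbb Z$, for $i\in\{0,1\}$ and $1\le h\le15$, with every $g_{0,h}\ge0$.

For an integer sequence $(x_v)_{v\ge0}$, put $D_v=x_v-x_{v-1}$ and $y_v=x_v-x_{\lfloor v/2\rfloor}$. Then
$$D_{2u+1}=y_{2u+1}-y_{2u},\qquad D_{2u}=D_u+y_{2u}-y_{2u-1}.\tag{5.1}$$
For $v=2u+i$ consider the following condition: for every integer $y$,
$$y\ \ge\ \sum_{h=1}^{15}\Big(g_{i,h}(y+x_u-x_{v-h})+E_h(y)\Big)\quad\Longleftrightarrow\quad y\ge y_v.\tag{5.2}$$
We say that $x$ *passes* the gates if (5.2) holds for all large $v$ with all $E_h=0$.

To analyze arbitrary slow solutions we need a weaker notion. We say that $x$ *passes $\Delta$-loosely* if, for each large $v$, (5.2) holds with error terms such that

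- $0\le E_h\le(h-1)(\max g_{i,h}-\min g_{i,h})$, and
- $E_h=0$ unless one of $D_v,\dots,D_{v-h+2}$ exceeds $\Delta$.

In particular $E_1=0$.

Condition (5.2) determines $y_v$. It also requires that the inequality never change from true to false as $y$ increases, and we use this requirement to exclude unwanted solutions. Write $\lfloor\xi\rceil=\lfloor\xi+\frac12\rfloor$.

**Lemma 5.1.** *From a rule one can compute a pair of gates and positive integers $\Lambda,\Delta$ with the following properties.*

*(a) For every standard run $d$, some $x$ passes the gates and satisfies $|D_v|\le\Delta$ and $\lfloor D_v/\Lambda\rceil=d_v$ for all large $v$.*

*(b) If $x$ passes $\Delta$-loosely, then $|D_v|\le\Delta$ for all large $v$, and $d_v=\lfloor D_v/\Lambda\rceil$ is a run.*

*Proof.* We first reduce each pair $(B,Y)$ to a single score, and then build the gates.

*Scores.* Let the integer $K$ exceed $|B^*|$ and all values of $|B|$, $\kappa$ and $|F|$ on $\mathcal B\times\mathcal Y$. Put $K_0=16(K+2)$. Choose an integer $Q$ such that $Q/2$ exceeds $14(K+2)\ell$ and every $|Y|$ with $Y\in\mathcal Y$. Let $\lambda$ be a multiple of $2Q$ with
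$$\lambda>2Q(K+1)+64K_0\ell.$$
Extend $\kappa$ by $-1$ outside $\mathcal B$, and define
$$\psi(B)=\begin{cases}0&B\le B^*,\\ \lambda(B+K+\frac12)-Q\kappa(B)&B^*<B\le K,\\ 3\lambda K_0&B>K.\end{cases}$$
This integer-valued function is bounded and nondecreasing. The *score* of a pair is
$$\sigma(B,Y)=\lambda B-\psi(B)+Y.$$
It equals $\lambda B+Y$ in the first range, and $-\lambda(K+\frac12)+Q\kappa(B)+Y$ in the second.

Call the pairs in $\mathcal B\times\mathcal Y$ *legal*. Legal scores from the first range exceed those from the second. By (R1) and (R2), $F$ is therefore a nondecreasing function of the score. List the legal scores as $\sigma_1<\dots<\sigma_r$, and the corresponding values of $F$ as $F_1\le\dots\le F_r$. Note that $\sigma_1\ge-\lambda(K+\frac12)-Q$. Moreover,
$$B\le K,\ \ |Y|<Q/2,\ \ \sigma(B,Y)=\sigma_j\quad\Longrightarrow\quad(B,Y)\text{ is legal}.\tag{5.3}$$
Indeed, the score determines $Y$ by reduction modulo $Q$. What remains is a multiple of $\lambda$ in the first range, where it determines $B$. In the second range it is not a multiple of $\lambda$, and it determines $\kappa(B)$.

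Put $L=1000(\lambda+\ell)$. The integer $\Lambda$ is chosen last and sufficiently large, and $\Delta=(K+2)\Lambda$. Constants implied by $O(\cdot)$ are computable from the rule and independent of $\Lambda$. For a given $u$, write
$$Z_h=x_u-x_{2u-h}=D_{2u}+\dots+D_{2u-h+1}-y_{2u}.\tag{5.4}$$

*The even gate.* Let $\tilde\psi(Z)=L\psi(\lfloor Z/\Lambda\rceil)$. Put $g_{0,h}=0$ for $h>1$, and
$$g_{0,1}(t)=t-\max\{Z\in\mathbb Z:Z+\tilde\psi(Z)\le t\}.$$
Since $Z+\tilde\psi(Z)$ is strictly increasing, $g_{0,1}$ is nondecreasing. It is also bounded and nonnegative. The inequality $y\ge g_{0,1}(y+Z_1)$ is equivalent to $y\ge\tilde\psi(Z_1)$, and all error terms vanish. So (5.2) at $2u$ says exactly that
$$y_{2u}=L\psi(\lfloor Z_1/\Lambda\rceil).\tag{5.5}$$
In particular $y_{2u}=O(1)$.

*The odd gate.* Put $m_1=L(\lambda+\ell_1)$, put $m_h=L\ell_h$ for the other $h\in H$, and let $m=\sum_hm_h$. Let $\pi$ and $\pi'$ be the nearest-point maps from $\mathbb R$ onto $[-K_0,K_0]$ and $[F_1,F_r]$, respectively. Define
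$$g_{1,h+1}(t)=\lfloor m_h\pi(t/\Lambda)\rceil\quad(h\in H),\qquad g_{1,1}(t)=t-z(t)-\lfloor m\pi'(t/\Lambda)\rceil,$$
where $z$ is constructed below. The remaining $g_{1,h}$ are zero. With $t=y-y_{2u}$, the inequality in (5.2) at $2u+1$ becomes
$$z(t)\ \ge\ V(t):=\sum_{h\in H}\Big\lfloor m_h\pi\Big(\frac{y+Z_h}\Lambda\Big)\Big\rceil-\Big\lfloor m\pi'\Big(\frac t\Lambda\Big)\Big\rceil-y_{2u}+\sum_hE_h(y).\tag{5.6}$$
Condition (5.2) asks that this hold exactly for $t\ge D_{2u+1}$.

Given (5.5), we have $|V|\le C_1$ for a constant $C_1$ independent of $\Lambda$ and $z$. Enlarge $C_1$ so that it exceeds every $L|\sigma_j|+20$. Choose integers $\sigma_0$ and $\sigma_{r+1}$ with $L(\sigma_0+1)<-C_1$ and $L(\sigma_{r+1}-1)>C_1$. Put $\sigma_{-1}=-\infty$ and $\sigma_{r+2}=\infty$.

The function $z$ is a zigzag made of successive *rises* $I_0,\dots,I_{r+1}$. On the interval $I_j$ it increases in unit steps from $L\sigma_{j-1}+20$ to $L\sigma_{j+1}-20$. For $1\le j<r$, we separate $I_j$ from $I_{j+1}$ by $\Lambda(F_{j+1}-F_j)$ points at which $z=L\sigma_j+20$. The other consecutive rises are adjacent. Thus, for $0\le j\le r$,
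$$z\text{ drops from }L\sigma_{j+1}-20\text{ to }L\sigma_j+20\text{ immediately after }I_j.\tag{5.7}$$

For $1\le j\le r$, let $t_j$ be the point of $I_j$ at which $z=L\sigma_j$. Translate $z$ so that
$$t_j=-L\psi(B^\circ)\quad\text{for the index }j\text{ with }\sigma_j=\sigma(B^\circ,Y^\circ).\tag{5.8}$$
That index has $F_j=0$. Hence each $I_j$ with $1\le j\le r$ lies within $O(1)$ of $\Lambda F_j$. For large $\Lambda$, the function $\lfloor m\pi'(t/\Lambda)\rceil$ is constant on every rise and has increments at most 1 elsewhere. So $g_{1,1}$ is nondecreasing. It is bounded because the two outer rises are infinite.

Call $t$ *active* if it lies between the first point at which $z\ge-C_1$ and the last point at which $z\le C_1$. Inequality (5.6) is false before the active interval and true after it. The active interval contains all the drops (5.7), and it lies within $O(1)$ of $[\Lambda F_1,\Lambda F_r]$. In particular $|y|\le K\Lambda$ there.

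Suppose that the errors vanish and that $|Z_h|\le14\Delta$ for all $h\in H$. For active $t$, the map $\pi$ then acts as the identity in (5.6), and $\pi'(t/\Lambda)=y/\Lambda+O(1/\Lambda)$. There are ten roundings, so
$$|V(t)-L\tau_u|\le6,\qquad\text{where }\ \tau_u=\frac{\lambda Z_1+\sum_h\ell_hZ_h}{\Lambda}-\psi(\lfloor Z_1/\Lambda\rceil).\tag{5.9}$$

(a) Let $d$ be a standard run, and let $u_0$ be large. For $u<u_0$ put $y_{2u}=0$ and $y_{2u+1}=\Lambda d_{2u+1}$. For $u\ge u_0$ put
$$y_{2u}=L\psi(B_u),\qquad y_{2u+1}=y_{2u}+t_j,\qquad\text{where }\sigma_j=\sigma(B_u,Y_u).$$
Define $x_0=1$ and $x_v=x_{\lfloor v/2\rfloor}+y_v$ for $v\ge1$. We always have $y_{2u}=O(1)$ and $y_{2u+1}=\Lambda d_{2u+1}+O(1)$. When $64\mid u$, conditions (4.3) and (5.8) give the exact equalities $y_{2u}=0$ and $y_{2u-1}=\Lambda d_{2u-1}$.

Put $\epsilon_v=D_v-\Lambda d_v$. By (4.1) and (5.1),
$$\epsilon_{2u+1}=O(1),\qquad\epsilon_{2u}=\epsilon_u+O(1),\qquad\epsilon_{2u}=\epsilon_u\ \text{ if }64\mid u.$$
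Along a chain $v,2v,4v,\dots$ the error therefore changes at most six times, and $\epsilon_v=O(1)$ uniformly in $v$. This proves the assertions about $D_v$. It also gives $Z_h=\Lambda\omega_h(u)+O(1)$, so (5.5) holds for large $u$.

It remains to check the odd gate. On $I_j$, every rounded quantity in (5.6) is within $O(1/\Lambda)$ of an integer, and we obtain exactly
$$V=\sum_hm_h\big(F_j+\omega_h(u)\big)-mF_j-L\psi(B_u)=L\sigma_j.$$
On the rest of the active interval, $|V-L\sigma_j|\le7$ by (5.9). But $z\le L\sigma_j-20$ before $I_j$, and $z\ge L\sigma_j+20$ after it. So (5.6) holds exactly for $t\ge t_j=D_{2u+1}$.

(b) We argue in three steps, taking all indices large.

*Step 1: the differences are bounded.* The point $D_{2u+1}$ is active or adjacent to the active interval, so $|D_{2u+1}|\le\Delta$. Hence $E_2=0$ at $2u+1$. The remaining errors total at most $28K_0L\ell$. Put $\zeta=Z_1/\Lambda$ and $\theta=y/\Lambda$. For active $t$ we get
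$$V(t)/L\ \le\ \lambda\big(\pi(\theta+\zeta)-\theta\big)-\psi(\lfloor\zeta\rceil)+31K_0\ell.$$
Suppose that $\zeta<-K-1$ or $\lfloor\zeta\rceil>K$. Since $|\theta|\le K$, in either case the right side is at most
$$-\lambda(K+1)+31K_0\ell\le\sigma_1-1.$$
Then (5.6) is true at the last point of $I_0$ and false at the next point, which is impossible. Thus $\zeta\ge-K-1$ and $\lfloor\zeta\rceil\le K$. It follows that $|D_v|\le\Delta$ for all large $v$. All errors now vanish, and (5.9) applies.

*Step 2: $\tau_u$ is nearly a legal score.* Suppose that $L\tau_u$ is more than 30 away from each of $L\sigma_1,\dots,L\sigma_r$. Since $|L\tau_u|\le C_1+6$, it then lies in $(L\sigma_j+30,L\sigma_{j+1}-30)$ for some $0\le j\le r$. By (5.7) and (5.9), inequality (5.6) changes from true to false just after $I_j$, which is impossible. Hence
$$|\tau_u-\sigma_j|\le30/L\quad\text{for some }j=j(u)\in\{1,\dots,r\}.\tag{5.10}$$
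Now (5.6) is false at the first point of $I_j$ and true at the last. So $D_{2u+1}\in I_j$, and $y_{2u+1}=\Lambda F_j+O(1)$.

*Step 3: rounding gives a run.* Every $y_v$ is within $O(1)$ of a multiple of $\Lambda$. By (5.1), so is $D_v$ whenever $16\nmid v$.

Let $16\mid v$, and consider (5.4) for $2u=v+6$ and for $2u=v+8$. The only index divisible by 16 that occurs in these sums is $v$. It occurs for $h\in\{8,13,14\}$ in the first case, and for $h\in\{13,14\}$ in the second. Since $\ell_8=1$, the two values of $\tau_u$ differ by $D_v/\Lambda+O(1/\Lambda)$ modulo 1. By (5.10), $D_v/\Lambda$ is within $61/L$ of an integer.

Thus $|D_v/\Lambda-d_v|\le61/L$ for all large $v$. From (5.1) we have $D_{2u-1}+D_{2u}=D_u+O(1)$, which gives (4.1). We also have $d_{2u+1}=F_{j(u)}$ and $B_u=\lfloor Z_1/\Lambda\rceil\le K$, while $|Y_u|\le14(K+2)\ell<Q/2$. Finally,
$$|\sigma(B_u,Y_u)-\sigma_{j(u)}|\le\frac{14\cdot61(\lambda+\ell)+30}{L}+O(1/\Lambda)<1.$$
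These two integers are therefore equal, and (5.3) gives (4.2). ∎

## 6. From Gates to Nested Recursions

It remains to realize an arbitrary pair of gates by a recursion. For a slow sequence $R$, let $q_v$ be the least $n$ with $R(n)>v$. Thus $R(n)>v$ exactly when $n\ge q_v$. Given the order $p$, we define $x$ by $q_v=2pv+x_v$, so that
$$\phi_R(v)=q_v-q_{v-1}=2p+D_v.$$

**Lemma 6.1.** *From a pair of gates and $\Delta$ one can compute a recursion (1.2) with the following properties.*

*(a) If $x$ passes the gates and $|D_v|\le\Delta$ for large $v$, then some slow solution has $q_v=2pv+x_v$ for all large $v$.*

*(b) For every slow solution, the sequence $x_v=q_v-2pv$ passes the gates $\Delta$-loosely.*

*Proof.* Write $g_{i,h}(t)=\min g_{i,h}+\#\{\theta\in\Theta_{i,h}:\theta\le t\}$, with finite multisets of integers $\Theta_{i,h}$. Put $N_i=\sum_h|\Theta_{i,h}|$. Choose an integer $N$ that exceeds $\Delta$, every $|\theta|$, and both sums
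$$\sum_h\big(\max|g_{i,h}|+15|\Theta_{i,h}|\big)\qquad(i=0,1).$$
The sum in (5.2), errors included, then has absolute value at most $N$. Put
$$W=10N,\qquad p=100W,\qquad a=p-W,\qquad b=3p/2,$$
$$s_i=ip+\sum_h\big(h|\Theta_{i,h}|+\min g_{i,h}\big).$$
Our recursion is $R(n)=R(P_0(n))+R(P_1(n))$, where
$$P_i(n)=n-s_i-(p-2W)R(n-a)-(2W-N_i)R(n-b)-\sum_{h=1}^{15}\sum_{\theta\in\Theta_{i,h}}R(n-2ph-\theta).$$
Each $P_i$ has exactly $p$ inner terms, counted with multiplicity. All offsets are positive and $s_0,s_1\ge0$, so the recursion has the form (1.2).

*A formula for $P_i$.* Let $R$ be any slow sequence with $D_v\ge-3W$ for large $v$. Let $j$ be large and suppose that
$$q_{j-1}+a\le n<q_j+a.\tag{6.1}$$
Then $R(n-a)=j$. Also $R(n-b)=j-\chi$, where $\chi=1$ if $n<q_{j-1}+b$ and $\chi=0$ otherwise.

Since $a-3hW-\theta\ge0$, the lower bound on the $D_v$ gives $j-h\le R(n-2ph-\theta)\le j$. This term exceeds $j-h$ exactly when $n-2pj-x_{j-h}\ge\theta$. It can exceed $j-h+1$ only if $h\ge2$ and $q_{j-h+1}<q_j+a-2ph-\theta$. In that case
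$$D_j+\dots+D_{j-h+2}>2p-a+\theta>14\Delta.$$
Summing these contributions gives
$$P_i(n)=n-p(j+i)-S_i(n)+(2W-N_i)\chi,\tag{6.2}$$
where
$$S_i(n)=\sum_h\big(g_{i,h}(n-2pj-x_{j-h})+E_h\big).$$
The errors $E_h$ satisfy the two conditions of Section 5, with $j$ in place of $v$. In particular $|S_i(n)|\le N$.

Now let $v=2u+i$, let $q_{v-1}+b\le n<q_v+a$, and put $y=n-2pv-x_u$. Then $j=v$ and $\chi=0$, so (6.2) gives
$$P_i(n)-q_u=y-\sum_h\big(g_{i,h}(y+x_u-x_{v-h})+E_h\big),\qquad n-q_v=y-y_v.$$
For these $n$, condition (5.2) is therefore precisely the statement
$$P_i(n)\ge q_u\quad\Longleftrightarrow\quad n\ge q_{2u+i}.\tag{6.3}$$

(a) Set $q_v=2pv+x_v$ for large $v$. Choose the earlier terms so that $1=q_0<q_1<\cdots$, and let $R(n)=\#\{v\ge0:q_v\le n\}$. This sequence is slow, and all errors in (6.2) vanish. Condition (5.2) also gives $|y_v|\le N$ for large $v$.

We claim that (6.3) holds for large $v=2u+i$ and all $n$ with $q_{v-2}\le n<q_{v+2}$. The index $j$ in (6.1) satisfies $|j-v|\le2$, and (6.2) gives
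$$P_i(n)-q_u=p(j-v)+\xi+\big(x_j-x_u-S_i(n)\big),\qquad\xi=n-q_j+(2W-N_i)\chi.$$
The term $x_j-x_u-S_i(n)$ has absolute value at most $4N$. Moreover,
$$\begin{aligned}-p/2-N&\le\xi<p-W&&\text{if }\chi=0,\\ -p+W-2N&\le\xi<-p/2+2W+N&&\text{if }\chi=1.\end{aligned}$$
So $|\xi|\le p-8N$. There are three cases.

*Case 1: $j\ne v$.* Here $P_i(n)-q_u$ has the sign of $j-v$, and $n\ge q_v$ exactly when $j>v$.

*Case 2: $j=v$ and $\chi=1$.* Both sides of (6.3) are false.

*Case 3: $j=v$ and $\chi=0$.* Here (6.3) is (5.2).

This proves the claim. Given a large $n$ and $i\in\{0,1\}$, choose $u$ with $q_{2u+i}\le n<q_{2u+2+i}$. Applying the claim twice gives $q_u\le P_i(n)<q_{u+1}$. So $P_i(n)$ is positive and $R(P_i(n))=u+1$. This is the number of $v\equiv i\pmod2$ with $q_v\le n$. Adding over $i$ shows that $R$ satisfies the recursion for all large $n$. We take its earlier values as initial conditions.

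(b) Let $R$ be any slow solution. We first show that $D_v\ge-3W$ for large $v$. For large $n_1<n_2$, the monotonicity of $R$ gives
$$P_i(n_2)-P_i(n_1)\le n_2-n_1-(p-2W)\big(R(n_2-a)-R(n_1-a)\big).$$
If the right side is not positive, neither argument increases, and the recursion gives $R(n_2)\le R(n_1)$. Thus
$$n_2-n_1\le(p-2W)\big(R(n_2-a)-R(n_1-a)\big)\quad\Longrightarrow\quad R\text{ has no jump in }(n_1,n_2].\tag{6.4}$$

Suppose that $q_v<q_{v-1}+a$. Take $n_1=q_v-1$ and $n_2=q_v+a$. The interval $(n_1-a,n_2-a]$ contains two jumps, and $a+1\le2(p-2W)$. So (6.4) forbids the jump at $q_v$, a contradiction. Therefore $q_v\ge q_{v-1}+a$.

Now apply (6.4) with $n_1=q_{v-1}+a-1$ and $n_2=n_1+p-2W$. It gives
$$q_v-q_{v-1}\ge a+p-2W=2p-3W,$$
as required.

Formula (6.2) is now available, and it shows that $|P_0(n)-P_1(n)-p|\le3N$. Since $R(n)\to\infty$, both arguments tend to infinity. The interval $(P_1(n),P_0(n)]$ is then too short to contain two jumps, so $R(P_0(n))-R(P_1(n))\in\{0,1\}$. These two values add up to $R(n)$, and hence
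$$R(P_0(n))=\lceil R(n)/2\rceil,\qquad R(P_1(n))=\lfloor R(n)/2\rfloor.$$
These identities give (6.3) for all large $n$.

We obtain (5.2), with permitted errors, on a range of $y$ that includes $|y-y_v|\le W$. Taking $y=y_v$ and $y=y_v-1$ shows that $|y_v|\le N$. Every $y$ outside that range has $|y|>N$ and has the sign of $y-y_v$. For such $y$, (5.2) holds with zero errors. ∎

We can now finish the proof of the Simulation Theorem.

*Proof of Theorem 2.4.* Apply Lemmas 3.1, 4.1, 5.1 and 6.1 in turn to obtain the recursion. Define $\mu(\phi)=\mu_0(\gamma)$ if
$$\lfloor(\phi-2p)/\Lambda\rceil=6M^2+M\gamma\quad\text{with }1\le\gamma\le A,$$
and $\mu(\phi)=\varepsilon$ otherwise.

By the four parts (a), an immortal word yields in succession a $\Psi$-sequence, a standard run, a sequence that passes the gates, and a slow solution. Since $\phi_R(v)=2p+D_v$, this solution eventually has the same trace as the $\Psi$-sequence. The trace can be made to include the initial $\#w$. The proof of Lemma 5.1(a) gives $D_v=\Lambda d_v+O(1)$ for *every* $v$, with $x_0=1$, and the runs of Lemma 4.1(a) have $|d_v|<26M^2$ throughout. Taking $K>26M^2$, we therefore have $|D_v|\le\Delta$ for every $v$. So in Lemma 6.1(a) we may set $q_v=2pv+x_v$ from $v=0$ on. This proves (a).

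Conversely, the four parts (b), taken in the opposite order, show that every slow solution has bounded frequencies and eventually has the trace of a $\Psi$-sequence. That trace has the required form. ∎

## 7. Concluding Remarks

Theorem 2.1 shows that the classification in [7] of the recursions solved by a ceiling function has no effective extension to all slow solutions. Theorem 2.3 shows that a method that always produces a regular or morphic frequency sequence must miss some recursions entirely. The arity in these theorems is the least possible, since a solution of (1.1) with $k=1$ only repeats its initial values.

Our recursions have very large order, and in Theorem 2.1 the order grows with the machine being simulated. We do not know whether the existence of a slow solution is decidable for each fixed order. The case $p=1$ is the most interesting. It contains the recursions in the question of Allouche and Shallit [2], which our results do not settle. Does every slow solution of a 2-ary order 1 recursion have a 2-regular frequency sequence?

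Isgur and Rahman [11] ask which Conolly-type recursions are slow when all the initial conditions equal 1. Our construction uses other initial conditions, and it would be interesting to know whether this question is also undecidable for (1.2). Finally, when $T$ has no immortal word, we show that every choice of initial conditions leads to a sequence that either becomes undefined or fails to be slow. We do not determine which of the two occurs.
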